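# Phonon Coupled Electron Tunneling Beyond the Static and WKB Approximations

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the probability $P$ that an electron tunnels through a rectangular barrier while coupled to phonons at zero temperature, in one, two and three dimensions. We prove that $\Phi\le\ln(P/P_0)\le(1+7\lambda)\Phi$. Here $P_0$ is the probability without phonons, $\Phi$ is an explicit sum over phonon modes, and $\lambda\le1/20$ is an explicit coupling parameter. The inequality includes all orders in the coupling and holds for every barrier length and sound velocity. It extends to the Laplace transform of the energy loss spectrum. In a quantum wire the static enhancement exponent of Pazy and Laikhtman is recovered for short barriers and is halved for long ones. Their dynamic correction changes sign, and the energy loss saturates. For piezoelectric coupling in three dimensions, inelastic transitions add a term to $\Phi$ that outweighs the known power-law reduction of the elastic channel.

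## I. INTRODUCTION

An electron under a barrier disturbs the lattice, and the lattice in turn changes the probability of tunneling. This probability is exponentially small, so a weak coupling can accumulate along the barrier into a large factor. A useful approximation must therefore control the tunneling exponent, with a relative error that does not grow with the barrier length.

The problem treated here is the one posed by Pazy and Laikhtman [1]. An electron of given energy crosses a rectangular barrier and interacts with acoustic phonons through the deformation potential or the piezoelectric field. For a quantum wire they found an exponential enhancement, a positive dynamic correction quadratic in the barrier length, and an energy loss linear in it. They used a single WKB trajectory, the first order in the coupling in the exponent, and an expansion in the ratio of the sound velocity to the electron velocity. A sequel [2] treated two and three dimensions in the static and parabolic approximations. For piezoelectric coupling it found a power-law reduction, and it left the dynamic corrections open.

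Tunneling in an oscillator environment has also been studied by instanton and stationary phase methods [3–5], and by eikonal perturbation theory in nuclear fusion [6]. The crossover between sudden and adiabatic tunneling is known from these works. Nonperturbative results exist for a single resonant level [7] and, numerically, for lattice models [8,9]. On the rigorous side, martingale methods bound the polaron path integral [10,11], and two-sided bounds are known for the decay of confined ground states of the Nelson model [12]. We know of no earlier bound on the relative error of the phonon correction to a tunneling exponent that is uniform in the length and in the phonon frequencies.

We obtain such a bound by keeping all electron trajectories. The elimination of the phonons and the use of Jensen's inequality are due to Feynman [13]. The use of an exponential martingale, and the idea of estimating its fluctuation by the action itself, come from Bley and Thomas [10]; see also Ref. [11]. The additional ingredient is an energy balance for the forced oscillators. It bounds the fluctuations of the action by the energy dissipated along the trajectory, with a coefficient that stays small for arbitrarily slow phonons.

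Section II defines the model and the transition probability. Section III states the main result, which is proved in Sec. IV. Section V gives the static limit, the dynamic corrections and the energy loss, and compares them with Refs. [1,2]. The explicit averages and two estimates needed in the proof are derived in the Appendix.

## II. GENERAL FORMULATION OF THE PROBLEM

### A. The model

We set $\hbar$ and the electron mass equal to one. The electron coordinate is $\mathbf r=(x,\mathbf y)$, where $x$ is the tunneling direction and $\mathbf y$ has $d-1$ components. The cases $d=1,2,3$ are a wire, a two-dimensional gas and a bulk junction.

The label $\mathbf Q$ stands for the phonon wave vector and branch. Its component along $x$ is $q$, and its components along $\mathbf y$ are $\mathbf p$, so that $\mathbf Q\cdot\mathbf r=qx+\mathbf p\cdot\mathbf y$. In a wire $p=0$. Inside the barrier

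$$
H=-\tfrac12\nabla^2+V+H_{ph}+\phi(\mathbf r),\qquad
H_{ph}=\sum_{\mathbf Q}\omega\, b^\dagger b,\qquad
\phi(\mathbf r)=\sum_{\mathbf Q}g\left(e^{i\mathbf Q\cdot\mathbf r}b+{\rm h.c.}\right). \tag{2.1}
$$

Mode indices are suppressed where possible. For the two mechanisms of Ref. [1], $\omega=s|\mathbf Q|$ and $g^2=G/V_{vol}$, with

$$
G^{def}=\frac{\Lambda^2|\mathbf Q||M|^2}{2\rho s},\qquad
G^{piezo}=\frac{|\Xi|^2|M|^2}{2\rho\omega}. \tag{2.2}
$$

Here $s$ is the sound velocity, $\rho$ the density, $\Lambda$ and $\Xi$ the coupling constants, and $M$ the form factor of the confined directions.

The proof uses only that $g\ge0$ and $\omega>0$ are even in $\mathbf Q$. We take a finite crystal with a Debye cutoff, so all sums are finite. No constant below depends on the number of modes. For an electron of energy $E<V$ we define

$$
\Delta=V-E,\qquad v=\sqrt{2\Delta},\qquad E_r=\sum_{\mathbf Q}g^2/\omega . \tag{2.3}
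$$

Thus $v$ is the under-barrier velocity and $E_r$ is the lattice relaxation energy.

### B. Transition amplitude and transition probability

The amplitude $\Psi(\mathbf r)$ is a vector in the phonon Fock space. It solves $(H-E)\Psi=0$ for $x>0$ and equals the phonon vacuum $|0\rangle$ at $x=0$. This is the boundary condition of Ref. [2]. For a barrier of length $L$ we define

$$
Z(\sigma)=\langle\Psi(L,\mathbf y)|e^{-\sigma H_{ph}}|\Psi(L,\mathbf y)\rangle,\qquad 0\le\sigma\le\infty, \tag{2.4}
$$

which does not depend on $\mathbf y$. The total transition probability is $P=Z(0)$, and the elastic one is $Z(\infty)$. The ratio $Z(\sigma)/Z(0)$ is the Laplace transform of the energy loss distribution. Without phonons $Z=P_0=e^{-2vL}$.

Let $\mathbf r_t$ be a Brownian trajectory that starts at $x=L$ and first reaches $x=0$ at time $\tau$. Define $U_t$ by $\dot U=-U[H_{ph}+\phi(\mathbf r_t)]$ and $U_0=1$. Since $H_{ph}+\phi\ge-E_r$, we have $\|U_t\|\le e^{E_rt}$. For $E_r<\Delta$ the Feynman–Kac formula therefore gives the unique bounded solution $\Psi$ as the average of $e^{-\Delta\tau}U_\tau|0\rangle$.

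For a fixed trajectory the phonons are forced oscillators [13]. Hence $U_\tau|0\rangle=e^W\exp(-\sum\beta^*b^\dagger)|0\rangle$, where

$$
\beta=\int_0^\tau e^{-\omega t}J(\mathbf r_t)\,dt,\qquad
W=\int_0^\tau\!dt\int_0^t\!dt'\,\big\langle J(\mathbf r_t),e^{-\omega(t-t')}J(\mathbf r_{t'})\big\rangle . \tag{2.5}
$$

We use the notation $J_{\mathbf Q}(\mathbf r)=ge^{i\mathbf Q\cdot\mathbf r}$, $\langle a,b\rangle={\rm Re}\sum_{\mathbf Q}a^*b$ and $\|a\|^2=\langle a,a\rangle$.

The weight $e^{vL-\Delta\tau}$ is the Cameron–Martin density of a drift $-v$ along $x$. From now on $\mathbb E$ denotes the average over trajectories with this drift,

$$
d\mathbf r_t=-v\,\mathbf e_x\,dt+d\mathbf B_t,\qquad \mathcal L=\tfrac12\nabla^2-v\partial_x , \tag{2.6}
$$

where $\mathcal L$ is the generator. Taking the overlap of two coherent states, which is real by the symmetry $\mathbf Q\to-\mathbf Q$, we find

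$$
Z(\sigma)=P_0\,\mathbb E\exp\big[W+W'+\langle\beta,\xi\beta'\rangle\big],\qquad \xi=e^{-\sigma\omega}. \tag{2.7}
$$

Primes refer to a second, independent trajectory from the same starting point. Only Eq. (2.7) is used in the proof, and for $E_r\ge\Delta$ it serves as the definition of $Z$.

Reference [1] defines the probability in a wire through the Green function, $P_G=\|(H-E)^{-1}(L,0)|0\rangle\|^2$. This appends to each trajectory a loop at $x=0$, whose duration $t$ has weight $e^{-\Delta t}(2\pi t)^{-1/2}dt$. Such a loop changes the exponent in Eq. (2.7) by at most $E_rt$. Integrating over both loops gives, for $E_r<\Delta$,

$$
\frac{\Delta}{\Delta+E_r}\le\frac{v^2P_G}{P}\le\frac{\Delta}{\Delta-E_r}. \tag{2.8}
$$

The two definitions thus differ by a factor that is bounded independently of $L$.

## III. SMALL PARAMETER AND MAIN RESULT

For each mode define

$$
\tilde\omega=\omega+\tfrac12p^2,\qquad \mu=\sqrt{v^2+2\tilde\omega}-v,\qquad \nu=\mu+2v,\qquad z=\mu+iq,
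$$

$$
n=\nu^2+q^2,\qquad h=\frac{4g^2}{n},\qquad D=\tfrac12z(\nu-iq)=\tilde\omega+\tfrac12q^2+iqv . \tag{3.1}
$$

The quantity $\mu$ is the increase of the electron decay constant after emission of the phonon. The tunneling exponent is expressed through

$$
w(L)=\sum_{\mathbf Q}h\left[\frac{L}{2v}+{\rm Re}\,\frac{zL-1+e^{-zL}}{z^2}\right],\qquad
N_{\mathbf Q}(L)=h\,\frac{|1-e^{-zL}|^2}{|z|^2}, \tag{3.2}
$$

$$
\Phi(\sigma)=2w(L)+\sum_{\mathbf Q}N_{\mathbf Q}(L)\,e^{-\sigma\omega}. \tag{3.3}
$$

The coupling parameter is $\lambda=\max(\lambda_1,\lambda_2)$, where

$$
\lambda_1=\sum_{\mathbf Q}\frac{g^2}{\omega}\left(\frac5n+\frac{4p^2}{|D|^2}\right),\qquad
\lambda_2=\sum_{\mathbf Q}\frac{g^2}{v^2n}\left(2+\frac{\nu^2}{\tilde\omega}\right). \tag{3.4}
$$

It does not depend on $L$. In a wire $\lambda\le E_r/\Delta$ (see the Appendix).

**Theorem.** *Let $d=1,2$ or $3$, $L>0$ and $0\le\sigma\le\infty$. At any coupling, $\ln[Z(\sigma)/P_0]\ge\Phi(\sigma)\ge0$. If $\lambda\le1/20$, then*

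$$
\Phi(\sigma)\;\le\;\ln\frac{Z(\sigma)}{P_0}\;\le\;(1+7\lambda)\,\Phi(\sigma). \tag{3.5}
$$

No condition is placed on $s/v$, on $vL$ or on the width of the wire. The exponent $\Phi$ may be arbitrarily large.

For slow phonons and deformation coupling in a wire, $\lambda\simeq5\Lambda^2/(8\rho s^2Sv)$, where $S^{-1}=\int|M|^2d^2Q_\perp/(2\pi)^2$. Take the GaAs values $\Lambda=8$ eV, $\rho s^2=1.4\times10^{11}$ Pa and mass $0.067m_0$, with $\Delta=10$ meV and $S=100\ {\rm nm}^2$. Then $\lambda\approx3\times10^{-3}$, and Eq. (3.5) fixes the phonon correction to about two percent.

The order of the error cannot be improved for general phonon spectra. For a wire with a single mode $q=0$, the exponent in Eq. (2.7) equals $E_r(\tau+\tau')$ up to a bounded term. Since $\mathbb Ee^{E_r\tau}=\exp[L(v-\sqrt{v^2-2E_r})]$,

$$
\lim_{L\to\infty}\frac{\ln(P/P_0)}{\Phi(0)}=\frac{2}{1+\sqrt{1-E_r/\Delta}}\ge1+\frac\lambda4 . \tag{3.6}
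$$

In this example the average diverges for $E_r>\Delta$, so some restriction on $\lambda$ is also necessary.

## IV. BOUNDS ON THE TRANSITION PROBABILITY

### A. Energy balance and the lower bound

Given initial mode amplitudes $f$, let $\alpha(t)$ solve

$$
\dot\alpha=-\omega\alpha+J(\mathbf r_t),\qquad\alpha(0)=f,
$$

and put $\Gamma=\langle\alpha,\omega\alpha\rangle$. Then $\frac{d}{dt}\frac12\|\alpha\|^2=-\Gamma+\langle\alpha,J\rangle$. By Eq. (2.5), the integral of $\langle\alpha,J\rangle$ is $W+\langle f,\beta\rangle$. On every trajectory, therefore,

$$
Y_f\equiv W+\langle f,\beta\rangle+\tfrac12\|f\|^2=\int_0^\tau\Gamma\,dt+\tfrac12\|\alpha(\tau)\|^2\ge0 . \tag{4.1}
$$

This holds for every $f$. The choice $f=-\beta$ gives

$$
W\ge\tfrac12\|\beta\|^2 . \tag{4.2}
$$

Let $\chi(\mathbf r)=\mathbb E\beta$ and $w(x)=\mathbb EW$ for a trajectory starting at $\mathbf r$. By the Markov property they satisfy

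$$
\mathcal L\chi=\omega\chi-J,\qquad \mathcal Lw=-\langle J,\chi\rangle, \tag{4.3}
$$

and vanish at $x=0$. The Appendix shows that $w$ is the function in Eq. (3.2) and that $|\chi_{\mathbf Q}|^2=N_{\mathbf Q}(x)$. Averaging Eq. (4.1) with $f=-\chi$ gives

$$
w\ge\tfrac12\|\chi\|^2 . \tag{4.4}
$$

The mean of the exponent in Eq. (2.7) is $2w+\langle\chi,\xi\chi\rangle=\Phi(\sigma)\ge0$. Jensen's inequality now proves the lower bound at any coupling.

### B. Upper bound for one trajectory

Put $\varepsilon(x)=\langle\chi,\omega\chi\rangle+\frac12\|\nabla\chi\|^2$. The parameter $\lambda$ enters only through two inequalities, proved in the Appendix for all $x\ge0$:

$$
\sum_{\mathbf Q}\frac{|\nabla\chi_{\mathbf Q}|^2}{\omega}\le\lambda,\qquad
\left(\frac{dw}{dx}\right)^2\le\lambda\,\varepsilon(x). \tag{4.5}
$$

**Lemma.** *If $\theta>0$ and $\lambda\theta\le1/15$, then for every nonrandom $f$*

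$$
\mathbb E\,e^{\theta Y_f}\le\exp\big[\theta(1+3\lambda\theta)\,\mathbb EY_f\big]. \tag{4.6}
$$

*Proof.* Introduce

$$
F(\mathbf r,\alpha)=w+\langle\alpha,\chi\rangle+\tfrac12\|\alpha\|^2,\qquad
K(x)=w-\tfrac12\|\chi\|^2 .
$$

Note that $F-K=\frac12\|\alpha+\chi\|^2\ge0$. At $t=0$ we have $F=\mathbb EY_f$. At $t=\tau$ we have $F=\frac12\|\alpha(\tau)\|^2$ and $K=0$.

By Eq. (4.3), the drift of $F$ along the trajectory is

$$
-\langle J,\chi\rangle+\langle\alpha,\omega\chi-J\rangle+\langle J-\omega\alpha,\chi+\alpha\rangle=-\Gamma .
$$

The drift of $K$ is $-\langle J,\chi\rangle-\langle\chi,\omega\chi-J\rangle-\frac12\|\nabla\chi\|^2=-\varepsilon$. Itô's formula thus reads

$$
dF=-\Gamma\,dt+\nabla F\cdot d\mathbf B,\qquad dK=-\varepsilon\,dt+\nabla K\cdot d\mathbf B . \tag{4.7}
$$

The Schwarz inequality and the first of Eqs. (4.5) give $|\langle\alpha,\nabla\chi\rangle|\le\sqrt{\lambda\Gamma}$ and $|\langle\chi,\nabla\chi\rangle|\le\sqrt{\lambda\varepsilon}$. Together with the second of Eqs. (4.5), this yields

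$$
|\nabla F|\le\sqrt{\lambda\Gamma}+\sqrt{\lambda\varepsilon},\qquad|\nabla K|\le2\sqrt{\lambda\varepsilon}. \tag{4.8}
$$

Set $\eta=\frac32\lambda\theta^2$ and consider the positive process

$$
X_t=\exp\left[\theta\int_0^t\Gamma\,dt'+(\theta+\eta)F+\eta K\right].
$$

Its drift is $X_t$ multiplied by

$$
-\eta(\Gamma+\varepsilon)+\tfrac12\big|(\theta+\eta)\nabla F+\eta\nabla K\big|^2 . \tag{4.9}
$$

By Eq. (4.8) and the Schwarz inequality, the second term is at most

$$
\tfrac12\lambda\big[(\theta+\eta)^2+(\theta+3\eta)^2\big](\Gamma+\varepsilon)
=\tfrac12\lambda\theta^2\big[2+12\lambda\theta+\tfrac{45}{2}\lambda^2\theta^2\big](\Gamma+\varepsilon).
$$

For $\lambda\theta\le1/15$ the last bracket is at most $2.9$, so expression (4.9) is not positive.

Hence $X_t$ is a positive local supermartingale. Since $\tau$ is finite with probability one, Fatou's lemma gives $\mathbb EX_\tau\le X_0$. Equation (4.1) shows that $X_\tau\ge e^{\theta Y_f}$, and $K\le F$ shows that $X_0\le\exp[(\theta+2\eta)\mathbb EY_f]$. This is Eq. (4.6). ∎

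### C. Upper bound for two trajectories

Put $\theta_1=1+3\lambda$ and $\theta_2=\theta_1(1+3\lambda\theta_1)$. Below, $w$ and $\chi$ are taken at the starting point. The exponent in Eq. (2.7) can be written as

$$
Y_{\xi\beta'}+\big(W'-\tfrac12\|\xi\beta'\|^2\big).
$$

The term in parentheses is nonnegative by Eq. (4.2), because $0\le\xi\le1$.

Fix the primed trajectory and apply the lemma to the other one, with $\theta=1$ and $f=\xi\beta'$. Multiplying the term in parentheses by $\theta_1$ only increases the result. The conditional average is therefore at most

$$
\exp\big[\theta_1\big(w+\langle\xi\chi,\beta'\rangle+W'\big)\big]
=\exp\big[\theta_1\big(w-\tfrac12\|\xi\chi\|^2\big)+\theta_1Y'_{\xi\chi}\big]. \tag{4.10}
$$

For $\lambda\le1/20$ we have $\lambda\theta_1<1/15$. The lemma then applies to the primed trajectory, with $\theta=\theta_1$ and $f=\xi\chi$, and gives

$$
\ln\frac{Z(\sigma)}{P_0}\le\theta_1\big(w-\tfrac12\|\xi\chi\|^2\big)+\theta_2\big(w+\langle\chi,\xi\chi\rangle+\tfrac12\|\xi\chi\|^2\big).
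$$

The first parenthesis is nonnegative by Eq. (4.4), so the right side is at most $\theta_2\Phi(\sigma)$. Finally, $\theta_2=1+3\lambda(1+\theta_1^2)\le1+7\lambda$, because $\theta_1\le1.15$. This completes the proof of the theorem. ∎

## V. STATIC LIMIT, DYNAMIC CORRECTIONS AND ENERGY LOSS

We now evaluate the explicit sum $\Phi$ in limiting cases, for an infinite crystal. The sign $\simeq$ refers to these asymptotic evaluations, which play no role in the theorem. It is convenient to write

$$
\Phi(0)=\frac Lv\sum_{\mathbf Q}h+\sum_{\mathbf Q}h\int_0^L\!\!\int_0^Le^{-\mu|x-x'|}\cos q(x-x')\,dx\,dx'+\sum_{\mathbf Q}h\left|\int_0^Le^{-zx}dx\right|^2 . \tag{5.1}
$$

The first term, which we call $\Phi_{rec}$, is a polaron shift due to electron recoil. It is absent in a calculation with one trajectory. It need not be small: for the deformation potential in a wire it grows logarithmically with the Debye cutoff. The second term is the rest of the elastic contribution, and the third, $\sum N_{\mathbf Q}$, is inelastic.

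At fixed $\mu$, the factors multiplying $h$ in the last two terms have the following integrals over $dq/2\pi$:

$$
L\qquad\text{and}\qquad\frac{1-e^{-2\mu L}}{2\mu}. \tag{5.2}
$$

### A. Quantum wire

Let $s\to0$ and $L\to\infty$ at fixed $sL$. The two factors then concentrate at $q=0$, where $h\simeq g^2/v^2$ and $\mu\simeq\omega/v$. With the sum over branches understood,

$$
\Phi(0)-\Phi_{rec}\simeq\frac{L}{v^2}\int\frac{d^2Q_\perp}{(2\pi)^2}\,G\left[1+\frac{1-e^{-\zeta}}{\zeta}\right],\qquad\zeta=\frac{2\omega L}{v}. \tag{5.3}
$$

For the deformation potential, Ref. [1] gives $\ln(P/P_0)=2\Phi_{stat}+2\Phi_{dyn}$, with

$$
\Phi_{stat}=\frac{\Lambda^2L}{8\pi^2\rho sv^2}\int|M|^2Q_\perp\,d^2Q_\perp,\qquad
\Phi_{dyn}=\frac{\Lambda^2L^2}{8\pi^2\rho v^3}\int|M|^2Q_\perp^2\,d^2Q_\perp . \tag{5.4}
$$

For a wire of width $a$, Eq. (5.3) gives instead

$$
\Phi(0)-\Phi_{rec}\simeq
\begin{cases}
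2\Phi_{stat}-\Phi_{dyn}, & L\ll av/s,\\[2pt]
\Phi_{stat}, & L\gg av/s .
\end{cases} \tag{5.5}
$$

The same relations hold for the piezoelectric expressions of Ref. [1].

The static result is thus confirmed for short barriers, but the dynamic correction is $-\Phi_{dyn}$ instead of $+2\Phi_{dyn}$. This difference is not a higher-order effect, since by Eq. (3.5) $\Phi$ is exactly the term of order $g^2$.

The sign has a simple origin. An electron that has emitted a real phonon decays faster over the rest of the barrier. In a long barrier only emission within a distance of order $av/s$ from the exit survives, and half of the static exponent is lost.

### B. Energy loss

Applying Eq. (3.5) at $\sigma$ and at zero gives

$$
\left|\ln\frac{Z(\sigma)}{Z(0)}+\sum_{\mathbf Q}N_{\mathbf Q}\big(1-e^{-\sigma\omega}\big)\right|\le7\lambda\,\Phi(0). \tag{5.6}
$$

With this accuracy, the loss spectrum is that of independent Poisson emission with mean phonon numbers $N_{\mathbf Q}$.

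The mean loss is $\bar E=-\partial_\sigma\ln Z|_{\sigma=0}$. By Eq. (2.7) it is an average of $\langle\beta,\omega\beta'\rangle$ with a positive weight. Since $|\beta|\le g/\omega$ on every trajectory,

$$
\bar E\le E_r \tag{5.7}
$$

for every $L$, at any coupling for which $P$ is finite. The loss therefore cannot keep growing with the length.

Its term of order $g^2$ is $\sum\omega N_{\mathbf Q}$. In the limit of Sec. V A this becomes

$$
\sum_{\mathbf Q}\omega N_{\mathbf Q}\simeq\frac1{2v}\int\frac{d^2Q_\perp}{(2\pi)^2}\,G\,\big(1-e^{-2\omega L/v}\big). \tag{5.8}
$$

For $L\ll av/s$ it equals $v\Phi_{dyn}/L$, one third of the value in Ref. [1]. For longer barriers it saturates.

### C. Two- and three-dimensional barriers

In any dimension, Eq. (3.2) gives

$$
\lim_{L\to\infty}\frac{\Phi(\sigma)}{2L}=\frac1v\sum_{\mathbf Q}g^2\,{\rm Re}\frac1D . \tag{5.9}
$$

This term renormalizes the barrier height. The remaining terms determine the prefactor.

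Consider isotropic piezoelectric coupling in three dimensions, $G=\gamma/|\mathbf Q|$. After renormalization, Ref. [2] found $P/P_0\propto(vL)^{-\gamma/\pi^2v^2}$. That calculation replaces the average of the product of two amplitudes by the product of their averages, so it gives the elastic probability $Z(\infty)$. Each mode connecting the two amplitudes contributes only $O(1/V_{vol})$, but their sum $\sum N_{\mathbf Q}$ does not vanish.

For $vL\gg1$ and $s\ll v$, this sum is dominated by $|q|\ll p\ll v$, where $\mu\simeq(sp+p^2/2)/v$. Equation (5.2) then gives

$$
\sum_{\mathbf Q}N_{\mathbf Q}\simeq\frac{\gamma}{2\pi v}\int_0^\infty dp\,\frac{1-e^{-(p^2+2sp)L/v}}{p^2+2sp}
\simeq
\begin{cases}
\dfrac{\gamma}{2\sqrt\pi\,v^2}\sqrt{vL}, & 1\ll vL\ll v^2/s^2,\\[10pt]
\dfrac{\gamma}{4\pi sv}\ln\dfrac{s^2L}{v}, & vL\gg v^2/s^2 .
\end{cases} \tag{5.10}
$$

In both ranges this exceeds the elastic reduction $(\gamma/\pi^2v^2)\ln(vL)$. At order $g^2$, the length-dependent prefactor of the total probability is therefore an enhancement.

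The theorem carries this conclusion to all orders as long as the term (5.10) is large compared with $7\lambda\Phi(0)$. At any given $L$ this holds for sufficiently weak coupling. The theorem does not determine the prefactor as $L\to\infty$ at fixed coupling.

## VI. DISCUSSION AND SUMMARY

We have shown that the phonon correction to the tunneling exponent is given by the sum (3.3), with a relative error of at most $7\lambda$. The result applies to wires, two-dimensional gases and bulk junctions, and to the total and elastic probabilities alike. It requires neither the WKB approximation nor slow phonons. The enhancement by zero-point motion, obtained at lowest order in Ref. [1], holds at every coupling.

The static approximation is limited by the length of the barrier. In a wire it fails at $L\sim av/s$, even when $s/v$ is very small. Beyond that length, the part of the exponent calculated in Ref. [1] is halved and the energy loss stops growing. In three dimensions, emitted phonons change the length dependence of the total probability, so the elastic amplitude alone is not sufficient.

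As in Refs. [1,2], we considered one electron in the lowest subband and did not match the wave function to leads. We also assumed zero temperature and normal incidence. At finite temperature, absorbed phonons can lift the electron over the barrier, and the energy balance (4.1) would have to be replaced.

## APPENDIX: AVERAGES OVER TRAJECTORIES AND GRADIENT ESTIMATES

Write $\chi_{\mathbf Q}=ge^{i\mathbf p\cdot\mathbf y}u(x)$. In this Appendix a prime denotes $d/dx$. The first of Eqs. (4.3) becomes

$$
\tfrac12u''-vu'-\tilde\omega u=-e^{iqx},\qquad u(0)=0 .
$$

Since $\mu\nu=2\tilde\omega$ and $\nu-\mu=2v$, the bounded solution is

$$
u=e^{iqx}\,\frac{1-e^{-zx}}{D},\qquad u'=e^{iqx}\,\frac{iq+\mu e^{-zx}}{D}. \tag{A1}
$$

Because $|D|^2=n|z|^2/4$, we obtain $|\chi_{\mathbf Q}|^2=N_{\mathbf Q}(x)$.

For the function $w$ of Eq. (3.2),

$$
w'=\sum_{\mathbf Q}h\left[\frac1{2v}+{\rm Re}\,\frac{1-e^{-zx}}{z}\right],\qquad w''=\sum_{\mathbf Q}h\,{\rm Re}\,e^{-zx}. \tag{A2}
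$$

Hence

$$
vw'-\tfrac12w''=\sum_{\mathbf Q}h\,{\rm Re}\,\frac{(1-e^{-zx})(\nu+iq)}{2z}
=\sum_{\mathbf Q}g^2\,{\rm Re}\,\frac{1-e^{-zx}}{D}=\langle J,\chi\rangle ,
$$

which is the second of Eqs. (4.3). Moreover $w(0)=0$, $w'$ is bounded, and $\mathbb E\tau=x/v$ is finite. Dynkin's formula and the Markov property then give $w=\mathbb E\int_0^\tau\langle J,\chi\rangle\,dt=\mathbb EW$.

To prove the first of Eqs. (4.5), note that

$$
|iq+\mu e^{-zx}|^2=q^2+\mu^2e^{-2\mu x}-2q\mu e^{-\mu x}\sin qx .
$$

The last term, with its sign, can be positive only if $|q|x>\pi$. It is then at most

$$
2|q|\mu e^{-\pi\mu/|q|}\le\frac{2q^2}{\pi e}\le\frac{q^2}{4}.
$$

Thus $|u'|^2\le5|z|^2/(4|D|^2)=5/n$. Also $|u|\le2/|D|$. Since $|\nabla\chi_{\mathbf Q}|^2=g^2(|u'|^2+p^2|u|^2)$, the sum in Eq. (4.5) is at most $\lambda_1$.

To prove the second, we use two consequences of Eq. (A1):

$$
|u'+\mu u|=\frac{|z|}{|D|}=\frac2{\sqrt n},\qquad\frac{|1-e^{-zx}|}{|z|}=\frac{\sqrt n}{2}\,|u| .
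$$

Substitution in Eq. (A2) gives

$$
|w'|\le\sum_{\mathbf Q}\frac{g^2}{v\sqrt n}\left[\frac2{\sqrt n}+2v|u|\right]
\le\sum_{\mathbf Q}\frac{g^2}{v\sqrt n}\big(|u'|+\nu|u|\big). \tag{A3}
$$

By the Schwarz inequality,

$$
\big(|u'|+\nu|u|\big)^2\le\left(2+\frac{\nu^2}{\tilde\omega}\right)\left(\tfrac12|u'|^2+\tilde\omega|u|^2\right).
$$

On the other hand, $\varepsilon=\sum g^2(\frac12|u'|^2+\tilde\omega|u|^2)$. Applying the Schwarz inequality to the sum over modes in Eq. (A3) yields $w'^2\le\lambda_2\varepsilon$.

Finally, in a wire $\tilde\omega=\omega$ and $n\ge\nu^2\ge\max(4v^2,2\omega)$. Hence $\lambda_1\le5E_r/(4v^2)$ and $\lambda_2\le2E_r/v^2$, so that $\lambda\le E_r/\Delta$.

## REFERENCES

[1] E. Pazy and B. Laikhtman, *One Dimensional Phonon Coupled Electron Tunneling: A Realistic Model*, arXiv:cond-mat/9811362.

[2] E. Pazy and B. Laikhtman, *Phonon-Coupled Electron Tunneling in Two and Three-Dimensional Tunneling Configurations*, arXiv:cond-mat/9912427.

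[3] A. O. Caldeira and A. J. Leggett, Phys. Rev. Lett. **46**, 211 (1981).

[4] R. Bruinsma and P. Bak, Phys. Rev. Lett. **56**, 420 (1986); M. Ueda, arXiv:cond-mat/9607189.

[5] B. N. J. Persson and A. Baratoff, Phys. Rev. B **38**, 9616 (1988).

[6] H. Esbensen, J.-Q. Wu and G. F. Bertsch, Nucl. Phys. A **411**, 275 (1983); A. B. Balantekin and N. Takigawa, arXiv:nucl-th/9708036.

[7] N. S. Wingreen, K. W. Jacobsen and J. W. Wilkins, Phys. Rev. B **40**, 11834 (1989).

[8] J. Bonča and S. A. Trugman, arXiv:cond-mat/9508052.

[9] H. Ness and A. J. Fisher, Phys. Rev. Lett. **83**, 452 (1999).

[10] G. A. Bley and L. E. Thomas, *Estimates on Functional Integrals of Quantum Mechanics and Non-Relativistic Quantum Field Theory*, arXiv:1512.00356.

[11] M. Gubinelli, F. Hiroshima and J. Lőrinczi, J. Funct. Anal. **267**, 3125 (2014).

[12] F. Hiroshima and O. Matte, arXiv:2501.10704.

[13] R. P. Feynman, Phys. Rev. **97**, 660 (1955).
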